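\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ES}{\mathbf S}
\newcommand{\ONE}{\mathbf 1}
\newcommand{\Mr}{M_{\rm r}}
\newcommand{\Mc}{M_{\rm c}}
\newcommand{\cd}{c_{\rm d}}
\newcommand{\Db}{\Delta_{\bowtie}}
\newcommand{\eps}{\epsilon}

\title{Counting the ways to break indecision\\ in multi-agent multi-option dynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In how many ways can $m$ identical agents begin to disagree about $n$ identical options? Franci, Golubitsky, Stewart, Bizyaeva and Leonard modeled the onset of disagreement as a dissensus bifurcation in an influence network. They proved that every axial value pattern gives a branch of equilibria, and they listed these patterns. Here we remove the restriction to axial patterns and estimate the total number $N$ of equilibria near a generic dissensus bifurcation. First, we prove that $N=2^{mn-\Theta(m+n)}$ for all $m,n\ge2$. For fixed $m$ the exact exponential growth rate in $n$ is $\sum_{k\le m/2}\binom mk$, and for odd $m$ we find $N$ up to a constant factor. It follows that when $m,n\ge4$ the axial branches account for an exponentially small fraction of the equilibria. Second, we determine exactly which balanced patterns with color-isomorphic agents bifurcate. Third, we show that every sufficiently sparse array of preferences gives a branch, and we identify its synchrony pattern. In particular, there are generic branches on which no two nodes are synchronous.
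\end{abstract}

\section{Motivation}

Animals, robots and people often have to choose collectively among options that look equally good. Honeybees do so when they select a nest site \cite[Seeley {\it et al.}]{See}, and nonlinear models of opinion formation describe such choices as bifurcations from an undecided state \cite[Bizyaeva {\it et al.}]{BFL}. When the outcome is disagreement, as in task allocation, we would like to know which divisions of opinion can emerge, and how many there are.

A model-independent setting for this question is given in \cite[Franci {\it et al.}]{F}. The Synchrony-Breaking Branching Lemma of that paper produces a branch for each \emph{axial} balanced coloring, that is, one whose synchrony subspace meets the critical eigenspace in a line. The axial colorings for dissensus bifurcation are classified there as well. These results do not say what other branches exist, or how much of the bifurcation diagram the axial ones make up.

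A branching lemma for simple eigenvalues in regular networks appears in \cite[Golubitsky and Lauterbach]{GL}, and a version for general invariant subspaces in \cite[Neuberger {\it et al.}]{NSS}. For regular networks, \cite[Soares]{So} treats semisimple eigenvalues of odd multiplicity and of multiplicity two. In equivariant theory, \cite[Field and Richardson]{FR} found all generic branches for the standard representation of a symmetric group, and obtained non-axial branches for related groups, with B\'ezout's theorem as one tool. The case of two agents, which reduces to $\ES_n\times\mathbf Z_2$ symmetry, belongs to that classical theory. The quadratic map that governs the general case is noted in \cite[Arjevani and Field]{AF}. It defines a tensor product of simplicial algebras, on which \cite[Fox]{Fox} gives partial results, mainly for $m=3$. We know of no earlier estimate for the total number of dissensus branches with general $m,n$.

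Section~\ref{S:patterns} describes the results informally, and Section~\ref{S:network} reduces the problem to the dissensus subspace. Section~\ref{S:count} states the main result, Theorem~\ref{T:main}, and proves its upper bound. The lower bounds are proved in Sections~\ref{S:count}--\ref{S:even}; Section~\ref{S:strips} also extends the classification in \cite{F}. Branches without synchrony are constructed in Section~\ref{S:sparse}. Section~\ref{S:stab} discusses stability and the cases left open.

\section{Decision making beyond axial value patterns}\label{S:patterns}

\subsection{Terminology}

A state is a real $m\times n$ array $z$, in which $z_{ij}$ is agent $i$'s valuation of option $j$. Its \emph{synchrony pattern} is the coloring in which two nodes share a color exactly when their values agree. For a coloring $\bowtie$, the subspace $\Db$ consists of the arrays that are constant on each color.

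Two rows, or two columns, are \emph{color-isomorphic} if they contain the same multiset of colors. A coloring is \emph{balanced} if nodes of the same color lie in color-isomorphic rows and in color-isomorphic columns. A \emph{Latin rectangle} is a colored array whose rows are all color-isomorphic and whose columns are all color-isomorphic.

By \cite[\S9]{F}, up to reordering rows and columns the axial dissensus patterns are:
\begin{itemize}
\item[(a)] a two-color Latin rectangle with $m$ rows, possibly beside a block of a third color;
\item[(b)] the same with rows and columns interchanged;
\item[(c)] a $2\times2$ arrangement of one-color blocks.
\end{itemize}

\subsection{Sample bifurcation results}

With four agents, the number of axial patterns grows no faster than $7^n$, whereas the number of bifurcating equilibria has growth rate $11^n$. With five agents the figures are $11^n$ and $16^n$. Already in the $4\times6$ network simulated in \cite{F}, the non-axial pattern
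\[
\left[\begin{array}{cccc|cc}
R&B&B&B&G&Y\\ B&R&B&B&G&Y\\ B&B&R&B&Y&G\\ B&B&B&R&Y&G
\end{array}\right]
\]
bifurcates generically (Theorem~\ref{T:strips}). In large networks no Latin structure is needed. If each agent singles out at most one option in forty, and each option is singled out by at most one agent in forty, then these choices are realized on a branch (Theorem~\ref{T:sparse}).

\section{Influence networks}\label{S:network}

\subsection{Admissible maps}

A smooth map $f$ on $\R^{m\times n}$ is \emph{admissible} if $f_{ij}(z)$ is given by a single function, independent of $(i,j)$, of $z_{ij}$ and three unordered lists. These are the other entries of row $i$, the other entries of column $j$, and all remaining entries. A coloring is balanced if and only if $\Db$ is invariant under all admissible maps, and if and only if it is invariant under all linear ones \cite[Golubitsky {\it et al.}]{GST}.

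We write $\circ$ for the entrywise product, and $\ONE$ for an array or vector of ones. Let $\Mr$ and $\Mc$ replace each entry by the mean of its row and of its column, respectively. The linear admissible maps are spanned by $I,\Mr,\Mc,\Mr\Mc$. The \emph{dissensus subspace} $V$ consists of the arrays with zero row and column sums. Its orthogonal complement is $U=\{(u_i+v_j)\}$. The orthogonal projections onto $U$ and $V$ are
\[
Q=\Mr+\Mc-\Mr\Mc,\qquad P=I-Q .
\]
Every linear admissible map preserves $U$ and acts on $V$ as a scalar.

\subsection{Generic families}

After translating the undecided equilibrium to the origin, we have a smooth admissible family $\dot z=f(z,\lambda)$ with $f(0,\lambda)=0$. Let $\cd(\lambda)$ be the eigenvalue of $Df(0,\lambda)$ on $V$, and let $\mathcal F$ be the vector space of such families with $\cd(0)=0$. A property is \emph{generic} if it holds whenever some finite jet of $f\in\mathcal F$ at $(0,0)$ avoids a proper algebraic subset of the space of these jets.

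The quadratic part of $f_{ij}(z,0)$ is a polynomial in $z_{ij}$ and the power sums of row $i$, of column $j$, and of the whole array. On $V$ the first power sums vanish, and the second power sums contribute an element of $U$. Thus, for $x\in V$, the projection of this quadratic part onto $V$ is $qP(x\circ x)$ for some constant $q$. If $m=2$ or $n=2$ then $P(x\circ x)\equiv0$ on $V$, and we set $q=1$.

We call $f$ \emph{nondegenerate} if $q\ne0$, $\cd'(0)\neq0$, and $Df(0,0)$ is invertible on $U$. This is generic. For such $f$ we scale $\lambda$ so that $\cd'(0)=1$.

\subsection{The reduced equation}

Let $f$ be nondegenerate. For $x\in V$, the Implicit Function Theorem gives a locally unique $\omega(x,\lambda)\in U$ with $Qf(x+\omega,\lambda)=0$, and $\omega=O(|x|^2)$. Equilibria $z=x+\omega$ near the bifurcation point correspond to zeros of
\begin{equation}\label{E:red}
g(x,\lambda)=Pf(x+\omega,\lambda)=\cd(\lambda)x+qP(x\circ x)+O\big(|x|^2(|x|+|\lambda|)\big).
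\end{equation}
If $\bowtie$ is balanced, the same reduction can be carried out inside $\Db$. By uniqueness,
\begin{equation}\label{E:inv}
x\in V\cap\Db\quad\Longrightarrow\quad \omega(x,\lambda),\ g(x,\lambda)\in\Db .
\end{equation}
We will often use the fact that adding $\tau\,z\circ z\circ z$ to $f$ changes the 3-jet of $g$ by exactly $\tau P(x\circ x\circ x)$, and does not change the 2-jet of $\omega$.

\begin{definition}
An array $X\in V$ is a \emph{simple idempotent} if $P(X\circ X)=X$ and the map $Y\mapsto P((\ONE-2X)\circ Y)$ is invertible on $V$.
\end{definition}

The next lemma is the usual blow-up argument.

\begin{lemma}\label{L:blow}
If $f$ is nondegenerate and $X$ is a simple idempotent, there is a unique smooth branch of equilibria $z(\lambda)=-\lambda X/q+O(\lambda^2)$. Its Taylor coefficients are rational functions of finite jets of $f$. It lies in $\Db$ for every balanced $\bowtie$ with $X\in\Db$.
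\end{lemma}

\begin{proof}
The smooth map $-q\lambda^{-2}g(-\lambda Y/q,\lambda)$ equals $Y-P(Y\circ Y)+O(\lambda)$. Apply the Implicit Function Theorem at $(X,0)$, both in $V$ and, using \eqref{E:inv}, in $V\cap\Db$.
\end{proof}

\section{Dissensus bifurcations ($\cd=0$)}\label{S:count}

Fix a sufficiently small neighborhood of $z=0$. Let $N(\lambda)$ be the number of equilibria in it, counting conjugate states separately. Since pitchforks may open in either direction, we put $N=\max\{N(\lambda),N(-\lambda)\}$. Transposition interchanges agents and options, so it suffices to treat $m\le n$. Define
\[
\kappa_m=\sum_{0\le k\le m/2}\binom mk=
\begin{cases}2^{m-1}& m\text{ odd},\\[2pt] 2^{m-1}+\frac12\binom m{m/2}& m\text{ even}.\end{cases}
\]

\begin{theorem}\label{T:main}
There are an absolute constant $C$, and constants $c_m>0$ for odd $m$, with the following property. Let $2\le m\le n$. For generic $f\in\mathcal F$ and all sufficiently small $\lambda\neq0$:
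\begin{itemize}
\item[\rm(a)] $N\le\kappa_m^{\,n}$;
\item[\rm(b)] $N\ge c_m\kappa_m^{\,n}$ if $m$ is odd;
\item[\rm(c)] $N\ge n^{-m^3}\kappa_m^{\,n}$;
\item[\rm(d)] $N\ge 2^{mn-Cn}$.
\end{itemize}
In particular, $\frac25n\le mn-\log_2N\le Cn$, and $N^{1/n}\to\kappa_m$ as $n\to\infty$ with $m$ fixed.
\end{theorem}

The last sentence follows from (a), (c), (d) and $\kappa_m\le\frac34\,2^m$. Every equilibrium used in the lower bounds lies on a smooth branch through the bifurcation point.

\begin{corollary}\label{C:axial}
There are absolute constants $C',c'>0$ such that, for $4\le m\le n$ and generic $f$, at most $C'e^{-c'n}N$ of the equilibria at a given small $\lambda\ne0$ lie on axial branches.
\end{corollary}

\begin{proof}
On an axial line $\R y=V\cap\Db$ we have $g(sy,\lambda)=s\gamma(s,\lambda)y$. Since $\langle y,y\circ y\circ y\rangle>0$, generically $\partial_s^2\gamma(0,0)\neq0$. So each axial pattern contributes at most two nonzero equilibria for each $\lambda$.

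Let $b=\binom m{\lfloor m/2\rfloor}$. Choosing the columns one at a time, we find at most $m(b+1)^n$ axial patterns of type (a), and at most $m2^mb^n$ of type (b). There are at most $2^{m+n}$ of type (c). The total is at most $3m2^m(b+1)^n$.

For $m$ beyond an absolute constant, $b+1\le 2^m/\sqrt m$, and Theorem~\ref{T:main}(d) gives the claim. For each of the finitely many other $m\ge4$ we have $b+1<\kappa_m$, and Theorem~\ref{T:main}(c) applies.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(a)}

The idea is to compare a generic family with a very degenerate one in which the options are uncoupled.

Let $\mathcal I$ be the ideal generated by the components of $f(\cdot,0)$ in the ring $\mathcal O$ of formal power series in $z$, and put $\mu(f)=\dim\mathcal O/\mathcal I$. If the local algebra of a smooth map germ has finite dimension $\mu$, then nearby points have at most $\mu$ nearby preimages \cite[Chapter VII, \S2]{GG}. Applied to $(z,\lambda)\mapsto(f(z,\lambda),\lambda)$, this gives $N(\lambda)\le\mu(f)$.

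Let $\mathfrak m$ be the maximal ideal of $\mathcal O$. By Nakayama's lemma, $\mu(f)\le D$ if and only if $\dim\mathcal O/(\mathcal I+\mathfrak m^{D+1})\le D$. The latter is a lower bound on the rank of a matrix depending linearly on the $D$-jet of $f$. Hence $\mu\le D$ is generic as soon as it holds for a single member of the vector space $\mathcal F$.

Take $f^0(z,\lambda)=z\circ z-\Mc z$, which belongs to $\mathcal F$. It acts on each column $x\in\R^m$ separately, by $h(x)=x\circ x-\bar x\ONE$, where $\bar x$ is the mean of $x$. Therefore $\mu(f^0)=\mu(h)^n$. The leading forms $x_i^2$ of $h$ have no common nonzero root, so by B\'ezout's theorem $h$ has exactly $2^m$ complex roots, counted with multiplicity. Each $\eps\in\{\pm1\}^m$ with $\bar\eps>0$ gives a different nonzero root $\bar\eps\,\eps$. Thus
\[
\mu(h)\le2^m-\sum_{k<m/2}\binom mk=\kappa_m .
\]
\qed

\begin{remark}
The same argument applies to any homogeneous network with $d$ one-dimensional nodes and any prescribed admissible linearization $J$. Comparison with $Jz+z\circ z$ shows that generically at most $2^d$ equilibria lie near the bifurcation point, whatever the kernel of $J$.
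\end{remark}

\subsection{Proof of Theorem~\ref{T:main}(b)}

Let $m$ be odd and write $\kappa=2^{m-1}$. Let $P_0$ be the projection of $\R^m$ onto $V_0=\ONE^\perp$, and define $\psi(x)=P_0(x\circ x)-x$ on $V_0$. An array $X$ with columns $x_j\in V_0$ is an idempotent in $V$ if and only if $\sum_jx_j=0$ and $\psi(x_j)$ is independent of $j$.

If $P_0(x\circ x)=0$ for a complex $x$ with zero sum, then all $x_i=\pm s$ for some $s$, and so $x=0$ because $m$ is odd. Hence $\psi(x)=a$ has exactly $\kappa$ complex roots with multiplicity, all of size $O(1+|a|^{1/2})$. Their sum is an entire function of $a$ with sublinear growth, so it is constant. By $\ES_m$-symmetry it is zero.

For $a=0$ we can list $\kappa$ distinct real roots:
\[
r_S=\frac{\ONE_S-\rho\ONE}{1-2\rho},\qquad S\subset\{1,\dots,m\},\quad \rho=|S|/m<\tfrac12 .
\]
They are therefore simple. For small real $a$ they continue to real roots $r_S(a)$ lying in disjoint neighborhoods, and $\sum_Sr_S(a)=0$.

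Choose a sequence $S_1,\dots,S_n$ of such sets, in which $S$ occurs $n_S$ times, and put $t_S=(n_S-n/\kappa)/\sqrt n$. The array with columns $r_{S_j}(a)$ is an idempotent exactly when
\[
\Theta_t(a):=\sum_St_S\,r_S(a)=0 .
\]
It is simple if $D\Theta_t(a)$ is invertible. Indeed, a kernel element has columns $y_j=Dr_{S_j}(a)e$ for a single $e\in V_0$, and $\sum_j y_j=0$ says that $D\Theta_t(a)e=0$.

For $t^0_S=\ONE_{\{S=\emptyset\}}-1/\kappa$ we have $\Theta_{t^0}=r_\emptyset$, which has a nondegenerate zero at $a=0$. Such a zero persists for all $t$ in a fixed ball about $t^0$ in the hyperplane $\sum t_S=0$. By the central limit theorem, the proportion of the $\kappa^n$ sequences whose $t$ lies in this ball has a positive limit as $n\to\infty$. Different sequences give different simple idempotents, so Lemma~\ref{L:blow} proves (b) for large $n$. Since $N\ge1$, decreasing $c_m$ covers the remaining $n$. \qed

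\section{Dissensus with color-isomorphic agents}\label{S:strips}

\begin{definition}
A \emph{Latin strip} is a coloring that, after reordering columns, has the form $[B_0\ B_1\ \cdots\ B_t]$ with $t\ge1$, where the blocks have disjoint sets of colors and:
\begin{itemize}
\item[(i)] $B_0$ has one color and may be empty;
\item[(ii)] $B_1,\dots,B_t$ are two-color Latin rectangles;
\item[(iii)] $\rho_1<\dots<\rho_t$, where $\rho_l\le\frac12$ is the proportion of the rarer color in $B_l$.
\end{itemize}
\end{definition}

The case $t=1$ is axial type (a). The following theorem holds for all $m,n\ge2$, so its transpose extends type (b) in the same way.

\begin{theorem}\label{T:strips}
Let $f$ be generic. Let $\bowtie$ be a balanced coloring, with more than one color, in which all rows are color-isomorphic. Then $\bowtie$ is the synchrony pattern of equilibria arbitrarily near the bifurcation point if and only if it is a Latin strip. In that case it is the pattern of a smooth branch, which is transcritical if $\rho_t<\frac12$ and a pitchfork if $\rho_t=\frac12$.
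\end{theorem}

\subsection{Proof of Theorem~\ref{T:strips}}

Grouping color-isomorphic columns writes $\bowtie$ as a row of Latin rectangles with disjoint color sets, and every such row of rectangles is balanced. So balance survives if we identify two colors in one block, or amalgamate two blocks whose columns have matching color counts. An array in $\Db$ has equal row sums, and it lies in $V$ exactly when its column sums vanish.

For a two-color block $B_l$, mark the rarer color, or either color if $\rho_l=\frac12$. Let $b_l$ equal $1-\rho_l$ on the marked color, $-\rho_l$ on the other color, and $0$ outside $B_l$. Then $P(b_l\circ b_l)=(1-2\rho_l)b_l$. If no block has more than two colors, the $b_l$ form a basis of $V\cap\Db$. Each hyperplane $x_l=0$ corresponds to a balanced coloring, so \eqref{E:red} and \eqref{E:inv} give
\begin{equation}\label{E:diag}
g\Big(\sum_lx_lb_l,\lambda\Big)=\sum_lx_l\gamma_l(x,\lambda)\,b_l,\qquad
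\gamma_l=\lambda+q(1-2\rho_l)x_l+O(2).
\end{equation}
Here $O(2)$ denotes terms of order at least two in $(x,\lambda)$. Below, $o(1)$ refers to $(x,\lambda)\to0$.

\medskip\noindent\emph{Necessity.}
Let $z=x+\omega$ be a nearby equilibrium with pattern $\bowtie$. By \eqref{E:inv}, $x$ lies in the subspace of no strictly coarser balanced coloring.

Suppose that some block has three colors $a,b,c$. Then the values $x_a,x_b,x_c$ are distinct. On $V\cap\Db$ the function $g_a-g_b$ vanishes when $x_a=x_b$, so
\[
g_a-g_b=(x_a-x_b)\gamma_{ab},\qquad \gamma_{ab}=\lambda+q(x_a+x_b)+O(2).
\]
Likewise $\gamma_{ab}=\gamma_{ac}$ on the hyperplane $x_b=x_c$, so $\gamma_{ab}-\gamma_{ac}=(x_b-x_c)(q+o(1))$. This contradicts $\gamma_{ab}=\gamma_{ac}=0$ at the equilibrium.

Thus \eqref{E:diag} applies, with all $x_l\ne0$ and all $\gamma_l=0$. There is at most one one-color block, since $x$ vanishes on such blocks and two of them could be amalgamated. Suppose that $\rho_l=\rho_k=\rho$ with $l\neq k$. Amalgamation shows that $\gamma_l=\gamma_k$ on the hyperplane $x_l=x_k$, and also on $x_l=-x_k$ if $\rho=\frac12$. It also shows that the equilibrium lies on none of these hyperplanes. Hence
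\[
\gamma_l-\gamma_k=\begin{cases}(x_l-x_k)\big(q(1-2\rho)+o(1)\big)&\rho<\frac12,\\[2pt]
(x_l^2-x_k^2)\big(\theta+o(1)\big)&\rho=\frac12,\end{cases}
\]
for a constant $\theta$. Adding $\tau z\circ z\circ z$ to $f$ changes $\theta$ by $\tau/4$, so generically $\theta\ne0$. In both cases we contradict $\gamma_l=\gamma_k=0$. Thus $\bowtie$ is a Latin strip.

\medskip\noindent\emph{Sufficiency.}
We solve $\gamma_1=\dots=\gamma_t=0$. Note that the numbers
\begin{equation}\label{E:levels}
0,\qquad \frac{1-\rho_l}{1-2\rho_l},\qquad \frac{-\rho_l}{1-2\rho_l}\qquad(\rho_l<\tfrac12)
\end{equation}
are pairwise distinct.

If $\rho_t<\frac12$, the Implicit Function Theorem gives $x_l=-\lambda/(q(1-2\rho_l))+O(\lambda^2)$. To first order the values of $z$ are $-\lambda/q$ times the numbers \eqref{E:levels}. So the pattern is exactly $\bowtie$.

If $\rho_t=\frac12$, we solve instead for $\lambda,x_1,\dots,x_{t-1}$ in terms of $s=x_t$. Let $\sigma_l$ be the coefficient of $s^2$ in $\gamma_l$. Then
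\[
\lambda=-\sigma_ts^2+O(s^3),\qquad x_l=\frac{\sigma_t-\sigma_l}{q(1-2\rho_l)}\,s^2+O(s^3)\quad(l<t).
\]
Adding $\tau z\circ z\circ z$ to $f$ changes $\sigma_t$ by $\tau/4$. It changes neither the other $\sigma_l$ nor the quadratic part of $\omega$. So generically $\sigma_t\neq0$. The values of $z$ outside $B_t$ are $O(s^2)$, and their $s^2$-coefficients are affine in $\tau$, with slopes $1/(4q)$ times the numbers \eqref{E:levels}. Generically these values are therefore distinct. The values on $B_t$ are $\pm s/2+O(s^2)$, so again the pattern is exactly $\bowtie$. \qed

\subsection{Proof of Theorem~\ref{T:main}(c)}

Consider sequences $(S_1,\dots,S_n)$ of subsets of $\{1,\dots,m\}$ of size at most $m/2$. Call such a sequence \emph{regular} if, for each $k$, all agents lie in the same number of its $k$-element members. A regular sequence other than $(\emptyset,\dots,\emptyset)$ defines a Latin strip: group the columns by $|S_j|$, and put the marked color on $S_j$. To this sequence assign the branch of Theorem~\ref{T:strips}, taking the half $s>0$ in the pitchfork case. To $(\emptyset,\dots,\emptyset)$ assign $z=0$.

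The sequence can be read off from $Pz$. A nonzero column takes two values, and $S_j$ is the set of the rarer value, or of the positive value in case of a tie. Hence $2N\ge N(\lambda)+N(-\lambda)$ is at least the number of regular sequences.

Let $\ell=\lfloor n/m\rfloor$. For a sequence of length $\ell$, record for each agent $i$ and each $1\le k\le m/2$ the number of $k$-element members containing $i$. There are at most $(\ell+1)^{m^2/2}\le n^{m^2/2}$ possible records, so some record is shared by at least $\kappa_m^\ell n^{-m^2/2}$ sequences. Take any $m$ sequences with this record, and apply the $r$th power of a fixed $m$-cycle of the agents to the $r$th sequence. Concatenating them and padding with empty sets gives a regular sequence. Therefore
\[
N\ge\tfrac12\,\kappa_m^{m\ell}\,n^{-m^3/2}\ge 2^{-m(m-1)-1}\kappa_m^{\,n}\,n^{-m^3/2}\ge n^{-m^3}\kappa_m^{\,n}.
\]
\qed

\section{Dissensus with nearly evenly divided preferences}\label{S:even}

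We now prove Theorem~\ref{T:main}(d). For bounded $m$ it follows from $N\ge1$ by enlarging $C$. For $n\ge m^4$ it follows from (c), because then $m^3\log n=O(n)$. So assume
\[
m_0\le m\le n\le m^4 .
\]
Put $\delta=1/100$ and $\beta=K/\sqrt m$. The absolute constant $K\ge10^5$ is chosen first, and $m_0$ is then chosen large. In this section $O(\cdot)$ may depend on $K$, and $o(1)$ refers to $m\to\infty$. For a matrix, $\|\cdot\|$ is the operator norm.

We look for idempotents of the form
\begin{equation}\label{E:ansatz}
X=\tfrac12\big(\ONE-\beta^{-1}\eps\circ w\big),\qquad \eps\in\{\pm1\}^{m\times n},\qquad w_{ij}=\sqrt{1+u_i+v_j}.
\end{equation}
Here $X\circ X-X=\frac14(\beta^{-2}w\circ w-\ONE)\in U$. So $X$ is an idempotent as soon as all row and column means of $\eps\circ w$ equal $\beta$. The plan is to prescribe an approximate solution $(u^0,v^0)$, count the sign arrays that fit it, and sum over a grid of approximate solutions. Fitting one of them costs a factor of about $n^{-m/2}m^{-n/2}$, and the size of the grid repays this factor up to $e^{O(n)}$.

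\subsection{From sign arrays to idempotents}

\begin{definition}
Let $u^0\in[0,\delta]^m$ and $v^0\in[0,\delta]^n$, and put $w^0_{ij}=(1+u^0_i+v^0_j)^{1/2}$. A sign array $\eps$ is \emph{adapted} to $(u^0,v^0)$ if:
\begin{itemize}
\item[(A1)] the row sums of $\eps\circ w^0$ are within $20$ of $n\beta$, and its column sums are within $20$ of $m\beta$;
\item[(A2)] for all $i,j$ and all $x\in[-\delta,2\delta]$,
\[
\sum_l\eps_{il}(1+x+v^0_l)^{-1/2}\ge0.9\,n\beta,\qquad
\sum_l\eps_{lj}(1+u^0_l+x)^{-1/2}\ge0.9\,m\beta;
\]
\item[(A3)] $\|\eps-\beta\ONE\|\le0.1\,\beta\sqrt{mn}$.
\end{itemize}
\end{definition}

\begin{lemma}\label{L:solve}
If $\eps$ is adapted to $(u^0,v^0)$, then \eqref{E:ansatz} is a simple idempotent for some $(u,v)=(u^0+h,v^0+k)$ with $\sum h_i=0$ and $\sum|h_i|+\sum|k_j|\le(m+n)\delta/\sqrt m$.
\end{lemma}

\begin{proof}
Write $[h,k]^2=|h|^2/m+|k|^2/n$, with Euclidean norms, and consider
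\[
\Phi(h,k)=\sum_{i,j}\Big(\tfrac23\eps_{ij}(1+u_i+v_j)^{3/2}-\beta(u_i+v_j)\Big).
\]
Its partial derivatives are the row and column sums of $\eps\circ w-\beta\ONE$. We minimize $\Phi$ over the compact convex set
\[
\mathcal D=\Big\{(h,k):\ \sum h_i=0,\ \ [h,k]\le\delta/\sqrt m,\ \ \max|k_j|\le\delta\Big\}.
\]
On $\mathcal D$ all $u_i,v_j$ lie in $[-\delta,2\delta]$, and
\begin{equation}\label{E:l1}
\sum|h_i|\le m[h,k]\le\delta m\beta/K,\qquad \sum|k_j|\le n[h,k]\le\delta n\beta/K .
\end{equation}

Put $a_{ij}=1/w_{ij}$. Twice the Hessian of $\Phi$ is the form
\[
H(h',k')=\sum_{i,j}\eps_{ij}a_{ij}(h_i'+k_j')^2=\sum_id_ih_i'^2+\sum_je_jk_j'^2+2h'^T(\eps\circ a)k',
\]
where $d_i$ and $e_j$ are the row and column sums of $\eps\circ a$. By (A2) and \eqref{E:l1}, $d_i\ge0.89\,n\beta$ and $e_j\ge0.89\,m\beta$ throughout $\mathcal D$. Next, write
\[
\eps\circ a=\beta\ONE+\beta(a-\ONE)+(\eps-\beta\ONE)\circ a .
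\]
The first term contributes nothing to $H$ when $\sum h_i'=0$. The second has norm at most $3\delta\beta\sqrt{mn}$. For the third, expand $a_{ij}$ as a power series in $u_i$ and $v_j$. Each monomial acts by multiplication with diagonal matrices on the left and right, so by (A3) the norm is at most $(1-4\delta)^{-1/2}\,0.1\,\beta\sqrt{mn}$. Consequently
\begin{equation}\label{E:convex}
H(h',k')\ge(0.89-0.03-0.11)\,\beta mn\,[h',k']^2\ge\tfrac12\beta mn\,[h',k']^2\qquad\text{if }\sum h_i'=0 .
\end{equation}
Together with (A1), this gives
\[
\Phi(h,k)-\Phi(0,0)\ge-40n\,[h,k]+\tfrac18\beta mn\,[h,k]^2 .
\]
So a minimizer satisfies $[h,k]\le320/(K\sqrt m)<\delta/\sqrt m$.

When $k_j=0$, (A1) and \eqref{E:l1} give $|\partial\Phi/\partial k_j|\le20+\delta\sqrt m$. This derivative increases with $k_j$ at rate $e_j/2\ge0.44K\sqrt m$. It is therefore positive at $k_j=\delta$ and negative at $k_j=-\delta$. Reducing $|k_j|$ keeps us in $\mathcal D$, so a minimizer has all $|k_j|<\delta$.

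The minimizer is thus critical within the hyperplane $\sum h_i=0$. Since $\Phi$ is unchanged by $(u,v)\mapsto(u+t\ONE,v-t\ONE)$, it is a critical point of $\Phi$. Hence $X$ is an idempotent.

Finally, let $Y\in V$ satisfy $P((\ONE-2X)\circ Y)=0$. Then $\eps_{ij}w_{ij}Y_{ij}=h_i'+k_j'$ for some $h',k'$ with $\sum h_i'=0$. As $V\perp U$, we get $H(h',k')=\sum Y_{ij}(h_i'+k_j')=0$. Now \eqref{E:convex} gives $Y=0$.
\end{proof}

\subsection{Counting adapted arrays}

Call a vector \emph{paired} if at most one value occurs in it an odd number of times.

\begin{lemma}\label{L:many}
If $u^0$ and $v^0$ are paired, at least $2^{mn}n^{-m/2}m^{-n/2}e^{-O(n)}$ sign arrays are adapted to $(u^0,v^0)$.
\end{lemma}

Besides Chernoff's inequality and the max-flow min-cut theorem, the proof uses two published results.
\begin{itemize}
\item \cite[Beck and Fiala]{BF}: Suppose that, in a system of linear forms, the absolute values of the coefficients of each variable sum to at most $t$. Then every point of the unit cube can be rounded to a vertex while changing each form by at most $2t$.
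\item \cite[Theorem 4.4.5]{V}: There is an absolute constant $C_0$ such that a random matrix with at most $n$ rows and columns, and with independent mean-zero entries in $[-1,1]$, has norm at most $C_0\sqrt n$ with probability $1-o(1)$.
\end{itemize}
The device of subtracting sign arrays whose rounded sums agree is borrowed from discrepancy theory; see \cite[Spencer]{Sp}. Here it is combined with the standard spectral lower bound for the number of 4-cycles.

\begin{proof}
Let $m'=\lfloor m/2\rfloor$ and $n'=\lfloor n/2\rfloor$. After reordering, $w^0$ consists of four identical $m'\times n'$ quarters, with at most one extra row and one extra column. Its entries lie in $[1,1+\delta]$. In Steps 1 and 2 we work in a single quarter.

\medskip\noindent\emph{Step 1: a sparse set that carries the bias $\beta$.}
Form a random set $F_0$ of positions by including each one independently with probability $p=(1+\delta)\beta$. With probability $1-o(1)$:
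\begin{itemize}
\item[(i)] $F_0$ has at most $(1+2\delta)\beta n'$ positions in each row and at most $(1+2\delta)\beta m'$ in each column;
\item[(ii)] $\|\ONE_{F_0}-p\ONE\|\le C_0\sqrt n$;
\item[(iii)] $|F_0\cap(I\times J)|\ge\beta|I||J|$ for all sets $I$ of rows and $J$ of columns with $|I|/m'+|J|/n'>1$.
\end{itemize}
Property (i) follows from Chernoff's inequality, since $\beta m'\ge\sqrt m$ and $\log n\le4\log m$. Property (ii) is the norm bound quoted above.

For (iii), put $t=|I|n'/m'$ if $|J|>n'/2$. Then $|I|\le t$ and $|J^c|<t$. Otherwise $|I|>m'/2$; put $t=|J|$, so that $|I^c|<t$. In either case at most $n^{2t}$ pairs $(I,J)$ have a given $t\ge1$, and $\beta|I||J|\ge t\sqrt m/2$. Each pair fails with probability at most $e^{-ct\sqrt m}$, for an absolute $c>0$. A union bound proves (iii).

Suppose that (i)--(iii) hold. We claim that there is an array $y$, supported on $F_0$ and with entries in $[0,1]$, whose row sums are $n'\beta$ and whose column sums are $m'\beta$. By max-flow min-cut, it suffices that
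\[
|F_0\cap(I\times J)|\ge\beta\,\big(n'|I|+m'|J|-m'n'\big)\qquad\text{for all }I,J .
\]
The right side is at most $\beta|I||J|$, and it is positive only for the pairs covered by (iii). This proves the claim.

Round the numbers $y_{ij}/w^0_{ij}$, $(i,j)\in F_0$, by the Beck--Fiala theorem. We obtain a set $F\subseteq F_0$, chosen by a fixed rule, such that
\begin{equation}\label{E:F}
\ONE_F\circ w^0\ \text{ has row sums within $5$ of $n'\beta$ and column sums within $5$ of $m'\beta$.}
\end{equation}
In particular $F$ has at least $(1-2\delta)\beta n'$ positions in each row and $(1-2\delta)\beta m'$ in each column. By (i), $F_0\setminus F$ has at most $4\delta\beta n'$ positions in each row and $4\delta\beta m'$ in each column. Its indicator therefore has norm at most $4\delta\beta\sqrt{m'n'}$. With (ii) this gives
\begin{equation}\label{E:Fnorm}
\|\ONE_F-\beta\ONE\|\le5\delta\beta\sqrt{m'n'}+C_0\sqrt n .
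\end{equation}
If one of (i)--(iii) fails, put $F=\emptyset$.

\medskip\noindent\emph{Step 2: random signs and their signatures.}
Given $F$, let $\xi$ vanish on $F$ and have independent uniform signs elsewhere. The sign arrays $\ONE_F+\xi$ and $\ONE_F-\xi$ have the same law $\nu$. Two independent samples from $\nu$ agree automatically on $F\cap F'$, and with probability $\frac12$ at each other position. Since $F\subseteq F_0$,
\[
\sum_\eps\nu(\eps)^2=2^{-m'n'}\,\mathbb E\,2^{|F\cap F'|}\le2^{-m'n'}(1+p^2)^{m'n'}\le2^{-m'n'}e^{K^2n}.
\]
The left side is the expectation of $\nu(\ONE_F\pm\xi)$. By Markov's inequality, with probability at least $0.9$,
\begin{equation}\label{E:atom}
\nu(\ONE_F+\xi),\ \nu(\ONE_F-\xi)\ \le\ 20\,e^{K^2n}\,2^{-m'n'} .
\end{equation}

The \emph{row signature} of $\xi$ is the list of the nearest integers $Y_i$ and $Y_{ir}$ to
\[
\sum_j\xi_{ij}w^0_{ij}\qquad\text{and}\qquad n^{-1/2}\sum_j\xi_{ij}\Big(\frac{v^0_j}{2\delta}\Big)^r\qquad(1\le i\le m',\ r\ge0).
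\]
Define its weight to be $\sum_i\big(n^{-1/2}|Y_i|+\sum_r2^{r/2}|Y_{ir}|\big)$. Rounding to the nearest integer at most doubles absolute values, so the expected weight is at most $m'(2.02+2\sum_r2^{-r/2})\le9m'$. Thus the weight is at most $90m'$ with probability at least $0.9$. Using $\sum_{y\in\mathbb Z}e^{-a|y|}=\coth(a/2)$, we see that the number of lists of weight at most $90m'$ is at most
\[
M_1=e^{90m'}\Big(\coth\big(n^{-1/2}/2\big)\prod_{r\ge0}\coth\big(2^{r/2}/2\big)\Big)^{m'}\le n^{m'/2}e^{O(m)} .
\]
Define the \emph{column signature} symmetrically, using $u^0$ and $m$. With probability at least $0.9$ it has weight at most $90n'$, and there are at most $M_2\le m^{n'/2}e^{O(n)}$ such lists.

Call a sample $(F_0,\xi)$ \emph{good} if (i)--(iii), \eqref{E:atom} and both weight bounds hold, and $\|\xi\|\le C_0\sqrt n$. A sample is good with probability at least $0.7-o(1)\ge\frac12$.

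\medskip\noindent\emph{Step 3: four samples.}
Let $\Pi(Y,Y')$ be the probability that a sample is good, with row signature $Y$ and column signature $Y'$. The matrix $\Pi$ has at most $M_1$ rows and $M_2$ columns, and its entries sum to at least $\frac12$. Hence $\|\Pi\|\ge\frac12(M_1M_2)^{-1/2}$.

Take four independent samples, indexed by $a,b\in\{1,2\}$. Let $\mathcal E$ be the event that all four are good, that $\xi_{a1},\xi_{a2}$ have the same row signature for each $a$, and that $\xi_{1b},\xi_{2b}$ have the same column signature for each $b$. Then
\[
\Pr(\mathcal E)=\operatorname{tr}\big((\Pi\Pi^T)^2\big)\ge\|\Pi\|^4\ge n^{-m/2}m^{-n/2}e^{-O(n)} .
\]
Fill the four quarters of $\eps$ with
\[
\begin{bmatrix}\ONE_{F_{11}}+\xi_{11}&\ONE_{F_{12}}-\xi_{12}\\ \ONE_{F_{21}}-\xi_{21}&\ONE_{F_{22}}+\xi_{22}\end{bmatrix}.
\]
By \eqref{E:atom}, any array that arises on $\mathcal E$ has probability at most $2^{-4m'n'}e^{O(n)}\le2^{-mn}e^{O(n)}$. So at least $2^{mn}n^{-m/2}m^{-n/2}e^{-O(n)}$ different arrays arise on $\mathcal E$.

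If there is an extra row $i$, order its entries by $v^0_j$. Choose its signs successively so that the partial sums of $\eps_{ij}-\beta/w^0_{ij}$ stay in $[-1,1]$. Treat an extra column in the same way, overwriting the corner entry if necessary.

\medskip\noindent\emph{Step 4: these arrays are adapted.}
We check the rows; the columns are symmetric, with $m$ in place of $n$.

Consider first a row that meets the quarters. Equality of signatures shows that the $\xi$'s contribute at most $1$ in absolute value to its sum in (A1). So (A1) follows from \eqref{E:F}. In the same way, the $\xi$'s contribute at most $(2\delta)^r\sqrt n$ in absolute value to $\sum_j\eps_{ij}(v^0_j)^r$. Expanding in powers of $v^0_j$, their contribution to the sum in (A2) has absolute value at most
\[
(1+x-2\delta)^{-1/2}\sqrt n\le2\sqrt n\le2n\beta/K .
\]
The sets $F$ contribute at least $2(1-2\delta)(1+3\delta)^{-1/2}\beta n'\ge0.96\,n\beta$, and an extra column contributes $O(1)$. This proves (A2).

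In an extra row, the weights in (A1) and (A2) are monotone in $v_j^0$ and lie in $[0.9,1.1]$. By Abel summation, replacing $\eps_{ij}$ with $\beta/w^0_{ij}$ changes either sum by at most $2$, or by at most $5$ if the corner was overwritten. Both conditions follow.

Finally, \eqref{E:Fnorm} and the bounds on $\|\xi_{ab}\|$ give
\[
\|\eps-\beta\ONE\|\le5\delta\beta\sqrt{mn}+(4C_0+3)\sqrt n,
\]
where $3\sqrt n$ accounts for the extra row and column. Since $\beta\sqrt{mn}=K\sqrt n$, (A3) holds once $K\ge20(4C_0+3)$.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main}(d)}

Let $L=\lceil\sqrt m\rceil$, and let the entries of $u^0$ and $v^0$ range over the grid $\{\delta/L,2\delta/L,\dots,\delta\}$. All but the last $L$ entries of a vector can be chosen freely, and the last $L$ can then be chosen to make it paired. So there are at least $L^{m+n-2L}\ge m^{(m+n)/2}e^{-O(n)}$ choices of paired $u^0$ and $v^0$. By Lemma~\ref{L:many}, the number of triples $(u^0,v^0,\eps)$ with $\eps$ adapted is at least
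\[
2^{mn}(m/n)^{m/2}e^{-O(n)}\ge2^{mn}e^{-O(n)},
\]
because $(n/m)^{m}\le e^n$.

Lemma~\ref{L:solve} assigns a simple idempotent $X$ to each triple. We bound the number of triples that give the same $X$. By \eqref{E:ansatz}, $X$ determines $\eps$ and all the sums $u_i+v_j$. So $(u,v)$ is determined by $\sum u_i=\sum u^0_i$, which has at most $mL$ possible values. Measured in grid steps, $(u^0,v^0)$ is within $\ell^1$-distance $2(m+n)$ of $(u,v)$. Since $\sum_{y\in\mathbb Z}e^{-|y-t|}\le3$ for all real $t$, there are at most $(3e^2)^{m+n}$ such grid points.

Each $X$ therefore comes from at most $e^{O(n)}$ triples, and there are at least $2^{mn}e^{-O(n)}$ simple idempotents. Lemma~\ref{L:blow} completes the proof of Theorem~\ref{T:main}. \qed

\section{Dissensus without synchrony}\label{S:sparse}

The next theorem gives explicit branches with no Latin structure.

\begin{theorem}\label{T:sparse}
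Let $A\ne0$ be an $m\times n$ array of zeros and ones, with at most $n/40$ ones in each row and at most $m/40$ in each column. For every nondegenerate $f$ there is a branch $z(\lambda)=-\lambda X/q+O(\lambda^2)$ with $\max|X_{ij}-A_{ij}|<0.07$. For generic $f$, its synchrony pattern at small $\lambda\ne0$ is the coarsest balanced coloring that refines the two-coloring $A$.
\end{theorem}

\begin{proof}
\emph{Existence.} Let $\mathcal B$ be the set of $y\in U$ with all entries in $[-\frac1{30},\frac1{15}]$. For $y\in\mathcal B$ define $t_{ij}=\frac12(\sqrt{1+4y_{ij}}-1)\in[-0.035,0.063]$, and put
\[
X(y)=A+(2A-\ONE)\circ t,\qquad \Psi(y)=Q\big(t\circ t+A\circ(\ONE+2t)\big).
\]
Since $t\circ t+t=y$, we have $X\circ X-X=y$ and $QX=\Psi(y)-y$. So fixed points of $\Psi$ give idempotents.

The array to which $Q$ is applied is nonnegative, with row and column means at most $0.004+1.126/40<1/30$. Hence $\Psi(\mathcal B)\subseteq\mathcal B$. The derivative of $\Psi$ is entrywise multiplication by $(2t_{ij}+2A_{ij})/(1+2t_{ij})$, followed by $Q$. The absolute values of these multipliers have row and column means at most $0.18$. So $D\Psi$ has norm at most $0.54$ for the maximum norm, and $\Psi$ has a unique fixed point $y$.

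The resulting $X$ is simple. Suppose that $Y\in V$ and that $H=(2X-\ONE)\circ Y$ lies in $U$. Differentiating $X\circ X-X=y$ shows that $Y=DX(y)H$. Thus $0=QY=D\Psi(y)H-H$, which forces $H=0$ and $Y=0$. Lemma~\ref{L:blow} now gives the branch.

\medskip\noindent\emph{The pattern.} We adapt the perturbation argument behind the rigid equilibrium theorem of \cite{GST}. Write $a\sim b$ if the components $z_a(\lambda)$ and $z_b(\lambda)$ have the same Taylor series for every nondegenerate $f$. The Taylor coefficients are rational functions of the jets. So for generic $f$, the series of $z_a$ and $z_b$ differ whenever $a\not\sim b$. Clearly $\sim$ refines $A$.

If $\bowtie$ is a balanced refinement of $A$, the iterates $\Psi^k(0)$ stay in $\Db$. Then $X$ and the branch lie in $\Db$, so $\bowtie$ refines $\sim$. It remains to prove that $\sim$ is balanced.

Fix a generic $f$, and work over the field of formal Laurent series in $\lambda$. Let $\Delta$ be the space of arrays over this field that are constant on $\sim$-classes, and let $D=Df(z(\lambda),\lambda)$. For a linear admissible map $T$ and an integer $r\ge0$, the perturbation $\phi=\lambda|z|^2T(z^{\circ r})$ lies in $\mathcal F$ and has zero 2-jet. Differentiating the branch of $f+\tau\phi$ at $\tau=0$ gives
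\[
D\,\partial_\tau z=-\lambda|z(\lambda)|^2\,T\big(z(\lambda)^{\circ r}\big),\qquad\partial_\tau z\in\Delta .
\]
The entrywise powers $z(\lambda)^{\circ r}$ span $\Delta$, by Vandermonde's determinant. Hence $T\Delta\subseteq D\Delta$ for every $T$. Taking $T=I$ and comparing dimensions gives $D\Delta=\Delta$. So $\Delta$ is invariant under all linear admissible maps, and $\sim$ is balanced.
\end{proof}

\begin{corollary}
If $300\le m\le n\le\binom m{\lfloor m/100\rfloor}$, then generically there is a branch on which all $mn$ values are distinct for small $\lambda\neq0$.
\end{corollary}

\begin{proof}
Let column $1$ of $A$ have a single one, in row $1$. For $2\le j\le m$, let column $j$ have ones in rows $j-1$ and $j$. For the other columns take distinct sets of $k=\lfloor m/100\rfloor\ge3$ rows, using up one orbit under an $m$-cycle before starting the next. Each row then has at most $2+nk/m\le n/40$ ones, so Theorem~\ref{T:sparse} applies.

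In a balanced refinement of $A$, call a row or column \emph{isolated} if it is color-isomorphic to no other. The colors in an isolated column occur in no other column, so color-isomorphic rows have the same entry of $A$ there. The same holds with rows and columns interchanged. Column $1$ is isolated, being the only column with a single one. It follows in turn that row $1$, column $2$, row $2$, and so on up to row $m$ are isolated. The columns of $A$ are distinct, so they are all isolated too. Hence no two nodes share a color.
\end{proof}

\section{Stability and open cases}\label{S:stab}

It is asked in \cite{F} whether the instability theorem of \cite[Ihrig and Golubitsky]{IG} has an analog for exotic branches, meaning axial branches that symmetry does not predict. Instability without the axial hypothesis is known in equivariant theory \cite[Chossat {\it et al.}]{CLM}, \cite{AF}. For completeness we give that argument in the network setting, where it covers every branch found above.

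\begin{proposition}
If $m,n\ge3$ and $f$ is nondegenerate, then every nonzero equilibrium sufficiently near the bifurcation point is linearly unstable.
\end{proposition}

\begin{proof}
For $x\in V$, the map $T_xy=qP(x\circ y)$ is symmetric on $V$. Since $V$ is a nontrivial irreducible representation of $\ES_m\times\ES_n$ and $T\not\equiv0$, the trace of $T_x$ vanishes and $x\mapsto T_x$ is injective. So the largest eigenvalue $t$ of $T_x$ satisfies $t\ge c|x|$ for some $c>0$.

At an equilibrium $z=x+\omega$, \eqref{E:red} also gives $t\ge-\cd(\lambda)-o(|x|)$. Adding the two bounds, $\cd(\lambda)+2t\ge c|x|-o(|x|)$. The off-diagonal blocks of $Df(z,\lambda)$ with respect to $V\oplus U$ are $O(|x|)$. Its small eigenvalues are therefore those of a matrix $\cd(\lambda)I+2T_x+o(|x|)$. The leading part is symmetric, so one of these eigenvalues has positive real part.
\end{proof}

Three questions are not settled here. The constant $C$ in Theorem~\ref{T:main}(d) is very large, and we have not determined the best constant when $m$ and $n$ are comparable. For fixed even $m\ge4$, the bounds (a) and (c) differ by a power of $n$. Finally, Theorems~\ref{T:strips} and~\ref{T:sparse} identify the synchrony patterns of two large classes of branches, but they do not list the patterns of all branches.

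\end{document}
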